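\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\Hb}{\overline{\mathbb{H}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\im}{Im}

\title{Complex Bessel SDEs in All Dimensions Below One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Bessel SDE of dimension $\delta$ with values in the closed upper half plane. For every $\delta<1$ we prove that it has a unique strong solution from each real starting point, and that this solution is a semimartingale. This describes SLE$_\kappa$ by a stochastic flow for every $\kappa=4/(1-\delta)>0$. We then show that uniqueness holds path by path, among all solutions whether adapted or not, if and only if $\delta\leq 1/3$, that is, $\kappa\leq 6$. Finally, the flow has a jointly continuous modification if and only if $\delta\leq 0$ or $\delta\geq 1/2$.
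\end{abstract}

\section{Introduction and results.}

This article concerns the Bessel stochastic differential equation (SDE) when its solution may leave the real line. Shekhar and Margarint \cite{SM} solved it from the origin in negative dimension and obtained SLE$_\kappa$, $\kappa<4$, from its flow. We treat all dimensions $\delta<1$, and we find the exact ranges in which two stronger forms of well-posedness hold.

\subsection{Real Bessel Processes}

We begin with the classical facts that we need; see \cite[Chapter XI]{RY}. Throughout, $(\Omega,\mathcal F,\{\mathcal F_t\},\PP)$ satisfies the usual conditions and $B$ is a standard $\{\mathcal F_t\}$-Brownian motion. For $x\neq0$, the equation
\begin{equation}\label{real}
dX_t=dB_t+\frac{\delta-1}{2}\frac{dt}{X_t},\qquad X_0=x,
\end{equation}
is an ordinary differential equation (ODE) for $X-B$. It has a unique solution up to the first hitting time $T^x$ of zero. If $\delta<2$, this time is finite, and $T^1$ has density proportional to $t^{\delta/2-2}e^{-1/(2t)}$ (see \cite[Section 2]{BSM}). In particular $\E[T^1]=\infty$ for $\delta\geq0$.

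For $\delta>0$, the Bessel process started at zero is $R=\sqrt Z$, where $Z\geq 0$ is the unique strong solution of
\begin{equation}\label{besq}
dZ_t=2\sqrt{Z_t}\,dB_t+\delta\,dt,\qquad Z_0=0.
\end{equation}
It satisfies the differential equation in \eqref{real} on every interval where it is positive. Its zero set is Lebesgue null, and is unbounded if $\delta<2$. For $\delta>1$, the function $1/R$ is locally integrable and the equation holds in integrated form across the zeros. For $\delta\leq1$, the function $1/R$ is not locally integrable.

\subsection{Complex Solutions}

Let $\HH$ be the open upper half plane. From now on $\delta<1$, and
\[
a=\frac{1-\delta}{2}>0,\qquad \kappa=\frac2a=\frac4{1-\delta}.
\]
For $x\in\R$ we consider the equation
\begin{equation}\label{main}
H_t=x+B_t-a\int_0^t\frac{dr}{H_r},
\end{equation}
and we read it literally, without squaring and without principal values.

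\begin{definition}
Fix a sample path of $B$ and let $I=[0,T]$ or $[0,\infty)$. A \emph{solution} on $I$ is a continuous function $H:I\to\Hb$ such that, for all $t\in I$, $\int_0^t dr/|H_r|<\infty$ and \eqref{main} holds. Here $1/0=\infty$, and $I=[0,\infty)$ unless stated otherwise. An \emph{adapted solution} is an $\{\mathcal F_t\}$-adapted process which is almost surely a solution.
\end{definition}

\begin{theorem}\label{thm-strong}
Let $\delta<1$ and $x\in\R$.
\begin{enumerate}
\item Equation \eqref{main} has a solution $H$ adapted to the augmented filtration of $B$. Every adapted solution is indistinguishable from $H$.
\item $H$ is a semimartingale. If $x=0$, then almost surely $H_t\in\HH$ for all $t>0$, and for each $p\in(0,1]$,
\[
\E\int_0^t|H_r|^{p-2}\,dr\leq C_{p,\delta}\,t^{p/2}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The range $\delta<1$ is optimal. Take $x=0$. If $\delta=1$, the only candidate is $B$, and $1/|B|$ is not locally integrable. If $\delta>1$, there is a non-negative solution and also a non-positive one.
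\end{remark}

The equation studied in \cite{SM} is the squared one,
\begin{equation}\label{squared}
dY_t=2A_t\,dB_t+\delta\,dt,\qquad Y_0=0,
\end{equation}
where $Y$ is continuous and adapted, and $A$ is a progressively measurable $\Hb$-valued process with $A^2=Y$. By It\^o's formula, $H^2$ is a solution when $x=0$. For $\delta\geq0$ there are others, such as the solution of \eqref{besq}. They can differ from $H^2$ in only one way.

\begin{corollary}\label{cor-squared}
Let $\delta<1$, let $Y$ solve \eqref{squared}, and put $\tau=\inf\{t: Y_t\notin[0,\infty)\}$. Almost surely on $\{\tau<\infty\}$, the process $Y_{\tau+\cdot}$ is the square of the solution in Theorem \ref{thm-strong} started at $0$ and driven by $B_{\tau+\cdot}-B_\tau$. In particular, $H^2$ is the only solution with $\tau=0$. If $\delta<0$, then $\tau=0$ always. If $\delta=0$, then $Y$ vanishes up to time $\tau$, so $H^2$ is the only solution that spends zero time at zero.
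\end{corollary}

The case $\delta<0$ of the corollary is \cite[Theorem 1.1]{SM}. Margarint, Shekhar and Yuan \cite{MSY} extended that theorem to semimartingale drivers, still in the regime $\kappa<4$. Both papers leave open whether $1/|H|$ is integrable and whether $H$ is a semimartingale. Weak existence and uniqueness for half plane valued solutions of such equations is due to Duplantier, Miller and Sheffield \cite[Proposition 3.8]{DMS}. Beliaev, Lyons and Margarint \cite{BLM} discuss uniqueness for $\kappa\leq4$, and for $\kappa>4$ they exhibit two real solutions with a principal value drift. Theorem \ref{thm-strong} shows that absolute convergence of the drift selects a single adapted solution for every $\kappa$. Its proof uses the existence of the SLE trace \cite{RS,LSW} and a Lyapunov function. The moment bound in (b) can also be deduced from the occupation density of SLE found by Zhan \cite{Zhan}, see also \cite{BMY}.

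Since \eqref{main} contains no stochastic integral, one can ask for uniqueness among all solutions for a given Brownian path. This is path-by-path uniqueness in the sense of Davie \cite{Davie}. Our second result settles this question, and the threshold lies strictly inside the range of Theorem \ref{thm-strong}.

\begin{theorem}\label{thm-path}
Let $x\in\R$.
\begin{enumerate}
\item If $\delta\leq1/3$, then almost surely \eqref{main} has exactly one solution.
\item If $1/3<\delta<1$, then almost surely \eqref{main} has uncountably many solutions, and one of them is real valued for all time.
\end{enumerate}
\end{theorem}

Drifts for which pathwise uniqueness holds but path-by-path uniqueness fails were constructed by Shaposhnikov and Wresch \cite{SW} and by Anzeletti \cite{Anz}. Part (b) shows that the Bessel drift itself has this property. It also shows that for $1/3<\delta<1$ the real Bessel equation from zero, with integrable drift, is solvable for almost every path but has no adapted solution.

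The value $1/3$ has the following informal explanation, which the proof does not use. A real solution is trapped between two reflected Bessel processes, driven by $B$ and $-B$, so it vanishes at their common zeros. After time reversal these correspond to cut times of SLE$_\kappa$ (compare \cite{Dub,BLM}), which have dimension $(8-\kappa)/4$ by Beffara \cite{Bef}. The drift has to cancel the increments of $B$ along this set. One expects these increments to be summable exactly when the dimension is below $1/2$, that is, when $\kappa>6$. The proof replaces this picture by an explicit function of the two Bessel processes, see Section \ref{sec-prop}.

We next turn to the flow. For $(s,t)\in\Delta:=\{0\leq s\leq t<\infty\}$ and $x\in\R$, let $H(s,t,x)$ be the value at time $t$ of the adapted solution started from $x$ at time $s$.

\begin{theorem}\label{thm-flow}
Let $\delta<1$. The field $H(s,t,x)$ has a modification which is almost surely continuous on $\Delta\times\R$ if and only if $\delta\leq0$ or $\delta\geq1/2$.
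\end{theorem}

The case $\delta<0$ is \cite[Theorem 1.2]{SM}, and continuity of the hitting times of zero for $\delta\leq0$ was proved in \cite{BSM}. The description of SLE by the flow, given in \cite{SM,MSY} for $\kappa<4$, needs no restriction at all.

\begin{corollary}[SLEs as stochastic flows]\label{cor-sle}
For every $\kappa>0$ and $\delta=1-4/\kappa$, the process $\{\sqrt\kappa\,H(1-t,1,0)\}_{t\in[0,1]}$ has a continuous modification, and this modification is chordal SLE$_\kappa$ on $[0,1]$.
\end{corollary}

In all these statements $\delta$ is fixed. In Theorems \ref{thm-strong} and \ref{thm-path}, the starting time and point are fixed as well.

\section{Proof of Theorem \ref{thm-strong}.}

Write $\osc_{[s,t]}B=\sup_{u,v\in[s,t]}|B_u-B_v|$. For $z\in\HH$, let $h_{s,t}(z)=U_t+iV_t$ solve the equation from the point $z$ at time $s$, so that
\[
dU_t=dB_t-\frac{aU_t}{U_t^2+V_t^2}\,dt,\qquad dV_t=\frac{aV_t}{U_t^2+V_t^2}\,dt.
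\]
Then $V$ increases and $V_t^2\leq V_s^2+2a(t-s)$. The map $h$ is continuous on $\Delta\times\HH$, and $h_{t,u}\circ h_{s,t}=h_{s,u}$. A solution of \eqref{main} that reaches $\HH$ follows $h$ from then on, and so stays in $\HH$.

Fix $T>0$. Put $W_u=B_T-B_{T-u}$ for $u\leq T$, and extend $W$ to a Brownian motion on $[0,\infty)$ by independent increments. Let $g_u(z)$ solve the Loewner equation
\[
\partial_ug_u(z)=\frac{a}{g_u(z)-W_u},\qquad g_0(z)=z\in\HH,
\]
up to its lifetime $\zeta_z$. If $\zeta_z<\infty$, then $g_u(z)-W_u\to0$ as $u\uparrow\zeta_z$. Let $D_u=\{z\in\HH:\zeta_z>u\}$ and $f_u(z)=g_u^{-1}(z+W_u)$, which maps $\HH$ conformally onto $D_u$. Reversing time in the ODE gives
\begin{equation}\label{reverse}
f_u=h_{T-u,T},\qquad 0\leq u\leq T.
\end{equation}
We use the following results of Rohde and Schramm \cite[Sections 5--7]{RS}, completed for $\kappa=8$ by Lawler, Schramm and Werner \cite{LSW}.
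\begin{itemize}
\item[(S1)] Almost surely there is a continuous curve $\gamma$ in $\Hb$, tending to infinity, such that for every $u$ the set $D_u$ is the unbounded component of $\HH\setminus\gamma[0,u]$. Each $f_u$ extends continuously to $\Hb$, and $f_u(0)=\gamma_u$. The curve $\sqrt\kappa\,\gamma$ is chordal SLE$_\kappa$.
\item[(S2)] If $\kappa\leq4$, then almost surely $\gamma$ is simple and $\gamma(0,\infty)\subset\HH$. If $4<\kappa<8$, each fixed $z\in\HH$ almost surely satisfies $\zeta_z<\infty$ and $z\notin\gamma[0,\infty)$. If $\kappa\geq8$, then almost surely $\gamma[0,\infty)=\Hb$.
\end{itemize}
In particular, for fixed $s\leq t$, the map $h_{s,t}$ almost surely extends continuously to $\Hb$. We keep the same symbol for the extension.

\begin{proposition}\label{prop-unique}
Almost surely there is at most one continuous $H:[0,\infty)\to\Hb$ such that $H_0=0$, $H_s\in\HH$ and $H_t=h_{s,t}(H_s)$ for all $0<s\leq t$.
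\end{proposition}

\begin{proof}
The sets $\{z\in\HH:\zeta_z=u\}$ are disjoint, so only countably many of them have positive area. By Fubini's theorem, for almost every $u$ this set almost surely has zero area. By scaling, the same holds for every $u>0$, and in particular for $u=T$.

Let $H$ be as in the statement and put $z=H_T$. For $u<T$, \eqref{reverse} gives $z\in D_u$ and $g_u(z)-W_u=H_{T-u}$, which tends to $0$ as $u\uparrow T$. Hence $\zeta_z=T$ and $z\notin\gamma[0,T)$. Suppose $z\neq\gamma_T$. Then some disc in $\HH$ around $z$ avoids $\gamma[0,T]$. By (S1), this disc lies in $D_u$ for all $u<T$ and is disjoint from $D_T$. So $\zeta=T$ on a set of positive area, which we have excluded. Therefore $H_T=\gamma_T=h_{0,T}(0)$, outside a null set that does not depend on $H$. Letting $T$ run over the rationals determines $H$.
\end{proof}

\begin{proposition}\label{prop-moment}
For $p\in(0,1]$, $z\in\HH$ and $t\geq0$,
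\[
\E\int_0^t|h_{0,r}(z)|^{p-2}\,dr\leq C_{p,\delta}\,(|z|^2+t)^{p/2}.
\]
\end{proposition}

\begin{proof}
In the coordinates $z=x+iy=|z|e^{i\theta}$, the generator of $h_{0,\cdot}$ is $L=\frac12\partial_x^2-a|z|^{-2}(x\partial_x-y\partial_y)$, and
\[
Ly^p=pa|z|^{p-2}\sin^p\theta,\qquad
L|z|^p=p|z|^{p-2}\Big(\frac{p-1}2-a+\Big(1-\frac p2+2a\Big)\sin^2\theta\Big).
\]
Let $\Phi(z)=(2+1/a)y^p-|z|^p$. Since $\sin^p\theta\geq\sin^2\theta$, we have $L\Phi\geq pa|z|^{p-2}$. The derivative $\partial_x\Phi$ is bounded along the trajectory, because $V$ increases. It\^o's formula therefore gives
\[
pa\,\E\int_0^t|h_{0,r}(z)|^{p-2}dr\leq\E\,\Phi(h_{0,t}(z))-\Phi(z)\leq(2+1/a)(y^2+2at)^{p/2}+|z|^p.\qedhere
\]
\end{proof}

The next lemma will be used twice. For a non-negative continuous adapted process $N$, we say that $dN=\sigma\,dB+\mu\,dt$ \emph{away from zero} if the corresponding It\^o formula for $\phi(N)$ holds for every $\phi\in C^2$ vanishing near $0$. Fix a convex $\phi\in C^2$ with $\phi=0$ on $[0,1]$ and $\phi'=1$ on $[2,\infty)$, and set $\phi_\eps(v)=\eps\phi(v/\eps)$. Then
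\begin{equation}\label{phi}
v-2\eps\leq\phi_\eps(v)\leq v,\qquad 0\leq\phi_\eps'\leq1,\qquad 0\leq\phi_\eps''(v)\leq \frac Cv\,\mathbf 1_{\{\eps\leq v\leq2\eps\}}.
\end{equation}

\begin{lemma}\label{lem-zero}
Suppose $N_0=0$ and $dN=\sigma\,dB+\mu\,dt$ away from zero, with $|\sigma|\leq1$ and $\mu\leq0$. Then almost surely $\int_0^tdr/N_r=\infty$ for all $t>0$.
\end{lemma}

\begin{proof}
Let $\tau=\inf\{t:\int_0^tdr/N_r>1\}$, so that $\int_0^\tau dr/N_r\leq1$. By \eqref{phi},
\[
\E\,\phi_\eps(N_{t\wedge\tau})\leq C\,\E\int_0^\tau\mathbf 1_{\{\eps\leq N_r\leq2\eps\}}\frac{dr}{N_r}.
\]
The right side tends to $0$ with $\eps$ by dominated convergence. Hence $N$ vanishes up to time $\tau$, which forces $\tau=0$. Thus $\int_0^tdr/N_r>1$ for every $t>0$, and this is possible only if all these integrals are infinite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-strong}]
We start with existence. Let $H^n_t=h_{0,t}(x+i/n)$ and fix an integer $T$. By Proposition \ref{prop-moment} with $p=1/2$ and Fatou's lemma, there is almost surely a random subsequence along which $1/H^n$ is bounded in $L^{3/2}[0,T]$. By H\"older's inequality this subsequence of $H^n$ is equicontinuous, so we may assume that it converges uniformly to some $H$. Fatou's lemma gives $1/H\in L^{3/2}[0,T]$. Hence $1/H^n\to1/H$ almost everywhere, and also in $L^1$ by uniform integrability. So $H$ is a solution on $[0,T]$.

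For fixed $t$, the full sequence $H^n_t$ converges almost surely, so
\begin{equation}\label{identify}
H_t=h_{0,t}(x)\quad\text{almost surely}.
\end{equation}
Applied to rational $t$, this shows that $H$ depends neither on the subsequence nor on $T$, and that $H$ is adapted to the augmented filtration of $B$. It is a semimartingale by \eqref{main}. The moment bound follows from Proposition \ref{prop-moment} and Fatou's lemma.

Now let $H$ be any adapted solution with $x=0$, and let $\tau=\inf\{t:H_t\in\HH\}$. Up to time $\tau$ the process $H$ is real. Thus $N_t=|H_{t\wedge\tau}|$ satisfies the assumptions of Lemma \ref{lem-zero}, with $\sigma=\operatorname{sgn}(H)$ and $\mu=-a/|H|$ before $\tau$, and $\sigma=\mu=0$ afterwards. Since $1/|H|$ is locally integrable, the lemma gives $\tau=0$. So $H_t\in\HH$ for all $t>0$, and uniqueness follows from Proposition \ref{prop-unique}.

If $x\neq0$, every solution, adapted or not, agrees with the solution of \eqref{real} up to the stopping time $T^x$. After that time it is a solution from $0$ driven by the Brownian motion $B_{T^x+\cdot}-B_{T^x}$. This reduces uniqueness to the case $x=0$.
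\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-squared}]
Take a rational time $q$ with $Y_q\neq0$. Until $Y$ leaves the disc of centre $Y_q$ and radius $|Y_q|/2$, let $G$ be the image of $Y$ under a holomorphic square root on that disc. Then $A/G\in\{-1,1\}$, and It\^o's formula gives $dG=(A/G)\,dB-a\,dt/G$. So $\im G$ solves the linear equation $V'=aV/|G|^2$, and it vanishes either identically or nowhere.

It follows that on each component of $\{t:Y_t\neq0\}$, either $Y\in(0,\infty)$ throughout or $Y\notin[0,\infty)$ throughout. In the second case $A$ is the square root of $Y$ in $\HH$, and it follows the flow $h$. Then $\im A$ increases, so the component is $(\tau,\infty)$ and $Y_\tau=0$. Proposition \ref{prop-unique}, applied to $B_{\tau+\cdot}-B_\tau$, identifies $A_{\tau+\cdot}$.

If $\delta\leq0$, then $Y_{t\wedge\tau}-\delta(t\wedge\tau)$ is a non-negative local martingale started at $0$, so it vanishes. Since $Y_{t\wedge\tau}\geq0$, this gives the last two claims.
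\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-sle}]
Take $T=1$. For each $t$, \eqref{identify} and \eqref{reverse} give $H(1-t,1,0)=f_t(0)=\gamma_t$ almost surely. Now apply (S1).
\end{proof}

\section{Proof of Theorem \ref{thm-path}.}

As above, the strong Markov property at $T^x$ allows us to assume $x=0$. For $\delta\in(0,1)$, let $R^+$ and $R^-$ be the Bessel processes of dimension $\delta$ started at $0$ and driven by $B$ and $-B$ respectively. Put
\[
S=R^++R^-.
\]
Both parts of the theorem rest on the following proposition, which is proved in Section \ref{sec-prop}.

\begin{proposition}\label{prop-S}
\leavevmode
\begin{enumerate}
\item If $\delta=1/3$, then almost surely $\int_0^tdr/S_r=\infty$ for all $t>0$.
\item If $1/3<\delta<1$, there is $p\in(0,1)$ such that $\E\int_0^tS_r^{p-2}\,dr<\infty$ for all $t$.
\end{enumerate}
\end{proposition}

For part (a) of the theorem we need a comparison principle that applies to non-adapted solutions. The device of restarting a Bessel process at $\eps$ is also used in \cite{SM,BSM}.

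\begin{lemma}\label{lem-compare}
Let $R^\pm$ have dimension $1/3$. Almost surely, for all $\delta\leq1/3$ and $T>0$, every real solution $X$ of \eqref{main} on $[0,T]$ with $x=0$ satisfies $-R^-\leq X\leq R^+$.
\end{lemma}

\begin{proof}
By symmetry it suffices to prove the upper bound. Let $R^\eps$ start at $\eps$, follow $dR^\eps=dB-dt/(3R^\eps)$, and jump back to $\eps$ each time it reaches $0$. The number $J^\eps_t$ of jumps up to time $t$ is a renewal process whose waiting times are distributed as $\eps^2T^1$.

Let $X$ be any continuous real function with $X_0=0$ such that $d(X-B)=-a\,dt/X$ on $\{X>0\}$, for some $a\geq1/3$. We claim that $X\leq R^\eps$. Between two jumps, on the set $\{X>R^\eps\}$,
\[
(X-R^\eps)'=\frac1{3R^\eps}-\frac aX\leq\frac{X-R^\eps}{3(R^\eps)^2}.
\]
By Gronwall's lemma, the inequality $X\leq R^\eps$ therefore persists until the next jump. At that jump $X\leq0<\eps$, so the claim follows by induction. It applies to the solutions in the statement, and also to $R^+$.

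By It\^o's formula, $(R^\eps_t)^2=\eps^2(1+J^\eps_t)+t/3+2\int_0^tR^\eps dB$. The last term is a martingale, since $R^\eps_t\leq\eps+\osc_{[0,t]}B$. As $\E[(R_t^+)^2]=t/3$, we get
\[
\E\big[(R^\eps_t)^2-(R^+_t)^2\big]=\eps^2\big(1+\E J^1_{t/\eps^2}\big).
\]
This tends to $0$ with $\eps$ by the elementary renewal theorem, because $\E[T^1]=\infty$. Hence almost surely $\inf_nR^{1/n}_t=R^+_t$ for all rational $t$. On this event, $X\leq R^+$ for every $X$ as above.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-path}-(a)]
Let $S$ be formed from the processes of dimension $1/3$. Suppose a solution $H$ is real on some interval $[0,t]$ with $t>0$. Then $|H|\leq S$ there, by Lemma \ref{lem-compare}. Proposition \ref{prop-S}-(a) gives $\int_0^tdr/|H_r|=\infty$, which is not allowed. So almost surely every solution lies in $\HH$ at all positive times. Proposition \ref{prop-unique} gives uniqueness, and Theorem \ref{thm-strong} gives existence.
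\end{proof}

For part (b) we join together pieces of constant sign, each of which is solved backwards from its right endpoint. The next two lemmas supply these pieces.

\begin{lemma}\label{lem-apriori}
Let $\xi\geq0$ be continuous on $[s,t]$, with $d(\xi-B)=-a\,dr/\xi$ on $\{\xi>0\}$. If $\xi$ has a zero in $[s,t]$, then
\[
\sup_{[s,t]}\xi\leq\osc_{[s,t]}B+2\sqrt{a(t-s)}.
\]
\end{lemma}

\begin{proof}
If $r$ comes after a zero, integrate from the last zero before $r$. The drift is negative, so $\xi_r\leq\osc_{[s,t]}B$. If $r$ comes before a zero, put $\eps=\sqrt{a(t-s)}$ and integrate up to the first time $r'\geq r$ with $\xi_{r'}\leq\eps$. This gives $\xi_r\leq\eps+\osc_{[s,t]}B+a(t-s)/\eps$.
\end{proof}

\begin{lemma}\label{lem-piece}
Let $0<\delta<1$. Almost surely, for every $v>0$ there is a continuous function $\xi^v\geq0$ on $[0,v]$ such that
\begin{equation}\label{backward}
\xi^v_t=B_t-B_v+a\int_t^v\frac{dr}{\xi^v_r},\qquad 0\leq t\leq v.
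\end{equation}
If $0\leq u<v$, $R^+_u=0$ and $R^+>0$ on $(u,v)$, then $\xi^v\leq R^+$ on $[u,v]$. In particular $\xi^v_u=\xi^v_v=0$.
\end{lemma}

\begin{proof}
For rational $q$, define $\xi^q$ by letting $r\mapsto\xi^q_{q-r}$ be the Bessel process of dimension $1+2a>1$ started at $0$ and driven by $r\mapsto B_{q-r}-B_q$. Then \eqref{backward} holds with $v=q$.

Suppose that $\xi$ and $\xi'$ are non-negative and both satisfy $d\xi=dB-a\,dr/\xi$ on an interval. Their difference is locally absolutely continuous, and its derivative $a(\xi-\xi')/(\xi\xi')$ has the sign of $\xi-\xi'$. Hence
\begin{equation}\label{monotone}
(\xi-\xi')^+\text{ and }(\xi-\xi')^-\text{ are non-decreasing in time.}
\end{equation}
Let $v$ be irrational and let $v<q<q'$ with $q,q'$ rational. Since $\xi^q_q=0$, \eqref{monotone} gives $0\leq\xi^{q'}-\xi^q\leq\xi^{q'}_v$ on $[0,v]$. By Lemma \ref{lem-apriori}, $\xi^{q'}_v\to0$ as $q'\downarrow v$. So, as $q\downarrow v$, the functions $\xi^q$ decrease uniformly on $[0,v]$ to a limit $\xi^v$ with $\xi^v_v=0$. Monotone convergence gives \eqref{backward}.

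For the last claim, $(\xi^v-R^+)^+$ is non-decreasing on $(u,v)$ by \eqref{monotone}, and it vanishes at $v$. So it vanishes on $[u,v]$.
\end{proof}

We write $\tilde\xi^v$ for the functions obtained from $-B$ and $R^-$ in the same way.

\begin{proof}[Proof of Theorem \ref{thm-path}-(b)]
Call a compact interval \emph{mixed} if it contains a zero of $R^+$ and a zero of $R^-$. Take $p$ from Proposition \ref{prop-S}-(b), and put $\alpha=1/(3-p)<1/2$. Below, the constants $C,c>0$ depend on the sample path and on an arbitrary bounded time horizon.

\emph{Step 1: increments of $B$ over mixed intervals.} Let $[s,t]$ be mixed. Since $B$ is locally $\alpha$-H\"older, Lemma \ref{lem-apriori} applied to $R^+$ and $R^-$ gives $S\leq C(t-s)^\alpha$ on $[s,t]$. Hence
\[
\int_s^tS_r^{p-2}dr\geq c(t-s)^{1-\alpha(2-p)}=c(t-s)^\alpha,
\]
and therefore
\begin{equation}\label{key}
|B_t-B_s|\leq C\int_s^tS_r^{p-2}\,dr\qquad\text{for every mixed }[s,t].
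\end{equation}

\emph{Step 2: the switching times.} Let $\ell^\pm(t)$ be the last zero of $R^\pm$ in $[0,t]$, and define
\[
\ell(t)=\min\{\ell^+(t),\ell^-(t)\},\qquad\Sigma=\{\ell(t):t\geq0\}.
\]
The set $\Sigma$ contains $0$ and is unbounded. Each of its points is a zero of $R^+$ or of $R^-$, so it is Lebesgue null. It has three further properties.

(i) \emph{If $s<t$ belong to $\Sigma$, then $[s,t]$ is mixed.} Write $s=\ell(r)$, say with $s=\ell^+(r)$. If $t\geq r$, then $[s,t]$ contains both $\ell^+(r)$ and $\ell^-(r)$. If $t<r$, then $t$ is not a zero of $R^+$, so it is a zero of $R^-$.

(ii) \emph{$\Sigma$ is closed, and $S$ vanishes at its accumulation points.} By (i), every neighbourhood of an accumulation point $t$ contains zeros of both processes. So $R^+_t=R^-_t=0$, and $t=\ell(t)\in\Sigma$.

(iii) \emph{If $(u,v)$ is a component of $[0,\infty)\setminus\Sigma$, then one of $R^\pm$ vanishes at $u$ and is positive on $(u,v)$.} If both processes had a zero in $(u,v)$, the later of these two zeros, $r$, would give $\ell(r)\in(u,v)$. So one of them, say $R^+$, is positive on $(u,v)$. If $R^+_u=0$ we are done. Otherwise write $u=\ell(r)$. Then $u=\ell^-(r)\leq\ell^+(r)$, and since $R^+>0$ on $[u,v)$ we get $r\geq\ell^+(r)\geq v$. Thus $R^-$ vanishes at $u$ and is positive on $(u,v)$.

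\emph{Step 3: a real solution.} Set $X=0$ on $\Sigma$. On a component $(u,v)$ of the complement, set $X=\xi^v$ if (iii) holds for $R^+$, and $X=-\tilde\xi^v$ otherwise. By Lemma \ref{lem-piece}, $X$ is continuous on $[u,v]$, vanishes at both ends, and satisfies $dX=dB-a\,dr/X$ there. Also $|X|\leq S$, so (ii) shows that $X$ is continuous on $[0,\infty)$.

Since $X$ does not change sign on $[u,v]$, we have $a\int_u^vdr/|X_r|=|B_v-B_u|$. Sum this over the components and use (i) and \eqref{key}. As $\Sigma$ is null, we obtain
\begin{equation}\label{variation}
a\int_s^t\frac{dr}{|X_r|}\leq C\int_s^tS_r^{p-2}\,dr<\infty\qquad\text{for }s<t\text{ in }\Sigma.
\end{equation}
So $1/X$ is locally integrable. It remains to rule out an extra drift carried by $\Sigma$. Let
\[
\mathcal E_t=X_t-B_t+a\int_0^t\frac{dr}{X_r}.
\]
This function is constant on the closure of each component. By \eqref{key} and \eqref{variation},
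\[
|\mathcal E_t-\mathcal E_s|\leq C\int_s^tS_r^{p-2}dr
\]
for $s<t$ in $\Sigma$. The bound extends to all $s<t$: pass to the first and last points of $\Sigma$ in $[s,t]$, the left side being zero if there are none. Hence $\mathcal E$ is locally absolutely continuous. Its derivative vanishes off the null set $\Sigma$, so $\mathcal E\equiv0$. Thus $X$ is a real solution on $[0,\infty)$.

\emph{Step 4: uncountably many solutions.} Let $v>0$ satisfy $R^+_vR^-_v>0$, and put $u=\ell(v)\in\Sigma$. One of $R^\pm$ vanishes at $u$ and is positive on $(u,v]$. Following $X$ on $[0,u]$, and then $\xi^v$ or $-\tilde\xi^v$ accordingly, gives a real solution on $[0,v]$ that ends at $0$. By Theorem \ref{thm-strong} and Fubini's theorem, almost surely for almost every $v$ there is a solution from $0$ driven by $B_{v+\cdot}-B_v$ that enters $\HH$ immediately. Joining the two gives a solution that leaves the real line exactly at time $v$. Different values of $v$ give different solutions.
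\end{proof}

\section{Proof of Proposition \ref{prop-S}.}\label{sec-prop}

On the quadrant $[0,\infty)^2$, with coordinates $(x,y)$, put
\[
\mathcal D=\partial_x-\partial_y,\qquad\mathcal A=\frac1x\partial_x+\frac1y\partial_y,\qquad\mathcal L=\frac12\mathcal D^2-a\mathcal A.
\]

\begin{lemma}\label{lem-ito}
Let $0<\delta<1$, and let $G\in C^2([0,\infty)^2)$ satisfy $\partial_xG(0,y)=\partial_yG(x,0)=0$. Then
\[
G(R^+_t,R^-_t)=G(0,0)+\int_0^t\mathcal DG(R^+_r,R^-_r)\,dB_r+\int_0^t\mathcal LG(R^+_r,R^-_r)\,dr.
\]
\end{lemma}

\begin{proof}
The processes $\rho^\pm=\sqrt{(R^\pm)^2+\eps}$ satisfy
\[
d\rho^\pm=\pm\frac{R^\pm}{\rho^\pm}\,dB+\frac1{2\rho^\pm}\Big(\delta-\frac{(R^\pm)^2}{(\rho^\pm)^2}\Big)dt.
\]
Apply It\^o's formula to $G(\rho^+,\rho^-)$. On bounded sets we have $|\partial_xG|\leq Cx$ and $|\partial_yG|\leq Cy$, so after localisation all integrands are bounded uniformly in $\eps$. They converge to the stated ones whenever $R^+R^->0$, which holds at almost every time. Dominated convergence, for ordinary and for stochastic integrals, finishes the proof.
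\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-S}]
For $p\in(0,1]$ and $w=x+y$, define
\[
F(x,y)=w^p-p\,xy\,w^{p-2},\qquad F(0,0)=0.
\]
Then $\frac34w^p\leq F\leq w^p$. Away from the origin $F$ is smooth, and $\partial_xF(0,y)=\partial_yF(x,0)=0$. We have
\[
\mathcal Dw=0,\qquad\mathcal D(xy)=y-x,\qquad\mathcal Aw=\frac w{xy},\qquad\mathcal A(xy)=\frac{w^2}{xy}-2.
\]
It follows that
\[
\mathcal DF=p(x-y)w^{p-2},\qquad\tfrac12\mathcal D^2F=pw^{p-2},\qquad\mathcal AF=p(4-p)w^{p-2}.
\]
Let $N=F(R^+,R^-)$. Lemma \ref{lem-ito} applies to $\phi\circ F$ for every $\phi\in C^2$ vanishing near $0$. So, away from zero,
\begin{equation}\label{identity}
dN=p(R^+-R^-)S^{p-2}\,dB+p\big(1-a(4-p)\big)S^{p-2}\,dt.
\end{equation}

If $\delta=1/3$, then $a=1/3$, and we take $p=1$. The drift in \eqref{identity} vanishes, and the diffusion coefficient is at most $1$ in absolute value. Lemma \ref{lem-zero} gives $\int_0^tdr/N_r=\infty$ for all $t>0$. Since $N\geq\frac34S$, this proves (a).

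If $\delta>1/3$, then $a<1/3$, and we can choose $p<1$ with $c:=p(1-a(4-p))>0$. Apply It\^o's formula to $\phi_\eps(N)$. The integrand of the stochastic integral is bounded, because it vanishes unless $S^p\geq\eps$. The second order term is non-negative. Hence
\[
c\,\E\int_0^t\phi_\eps'(N_r)S_r^{p-2}\,dr\leq\E\,\phi_\eps(N_t)\leq\E[S_t^p]<\infty.
\]
Since $N_r>0$ for almost every $r$, letting $\eps\to0$ proves (b).
\end{proof}

\section{Proof of Theorem \ref{thm-flow}.}

The condition on $\delta$ in the theorem says that $\kappa\leq4$ or $\kappa\geq8$. Fix an integer $T$ and use the notation of \eqref{reverse}. We need two standard facts about Loewner maps \cite[Sections 3.4, 3.8 and 4.1]{Law}. First, there is a random $K<\infty$ such that, for all $s\leq t\leq T$,
\begin{equation}\label{bounded}
\sup_{z\in\HH}|h_{s,t}(z)-z|\leq K,\qquad\HH\setminus h_{s,t}(\HH)\subset\{|z|\leq K\}.
\end{equation}
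Second, by Beurling's estimate, every path-connected set $\pi\subset h_{s,t}(\HH)\cap\{|z|\leq M\}$ satisfies
\begin{equation}\label{beurling}
\diam h_{s,t}^{-1}(\pi)\leq C_{K,M}\,(\diam\pi)^{1/2}.
\end{equation}

\begin{proposition}\label{prop-extend}
If $\kappa\leq4$ or $\kappa\geq8$, then almost surely $h$ extends continuously to $\Delta\times\Hb$.
\end{proposition}

For simple traces, joint continuity of $(v,z)\mapsto f_v(z)$ up to the boundary is well known. A parenthetical remark in \cite[Section 3]{RS} restricts it to that case. The proof below shows that it also holds for space-filling traces.

\begin{proof}
Let $Q(x,r)=\{z\in\HH:|z-x|<r\}$, and let $\Gamma(x,r)$ be the closed semicircle on its boundary. We claim that for every $M$,
\begin{equation}\label{equi}
\sup_{v\leq T,\ |x|\leq M}\diam f_v(Q(x,r))\to0\qquad\text{as }r\to0.
\end{equation}
Given this, apply \eqref{beurling} to $h_{s,t}=h_{t,T}^{-1}\circ f_{T-s}$. It shows that $\diam h_{s,t}(Q(x,r))\to0$ uniformly in $s\leq t\leq T$ and $|x|\leq M$. As $h$ is continuous on $\Delta\times\HH$, the proposition follows.

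By the same continuity, it is enough to consider rational $v$ in \eqref{equi}. By \eqref{bounded}, the sets $f_v(Q(x,1))$ lie in a fixed disc. The Cauchy--Schwarz inequality then gives
\[
\int_r^{\sqrt r}\operatorname{length}\big(f_v(\Gamma(x,\rho))\big)^2\,\frac{d\rho}\rho\leq\pi\operatorname{area}\big(f_v(Q(x,1))\big)\leq C.
\]
So there is $\rho\in(r,\sqrt r)$ such that $f_v(\Gamma(x,\rho))$ has length at most $C(\log(1/r))^{-1/2}$. Write $Q=Q(x,\rho)$ and $\Gamma=\Gamma(x,\rho)$. It remains to show that the distance from $f_v(w)$ to $f_v(\Gamma)$ tends to $0$ with $\rho$, uniformly in $v$, $x$ and $w\in Q$.

Suppose $\kappa\leq4$, and put $s=T-v$. By (S2), $O=h_{0,s}(\HH)$ is $\HH$ minus a simple arc, so it is connected, unbounded and dense. We may therefore assume $w\in O$, and join $w$ to $\Gamma$ by a path in $O\cap\overline Q$. On $O$ we have $f_v=f_T\circ h_{0,s}^{-1}$. By \eqref{bounded} and \eqref{beurling}, the image of the path under $h_{0,s}^{-1}$ lies in a fixed bounded set and has diameter at most $C\sqrt\rho$. Since $f_T$ is uniformly continuous on bounded sets, the claim follows.

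Suppose $\kappa\geq8$. Let $\eta$ be the trace driven by $W_{v+\cdot}-W_v$, so that $\gamma_{v+u}=f_v(\eta_u)$. By (S2), $w=\eta_{u_1}$ for some $u_1$. Let $u_2$ be the first time after $u_1$ at which $\eta$ hits $\Gamma$. Then $\eta[0,u_2]\subset\eta[0,u_1]\cup\overline Q$. The half plane capacity is monotone and subadditive. It equals $au$ for the hull of $\eta[0,u]$, and $\rho^2$ for $\overline Q$. Hence $u_2-u_1\leq\rho^2/a$. The points $\gamma_{v+u_1}=f_v(w)$ and $\gamma_{v+u_2}\in f_v(\Gamma)$ lie in a fixed disc, and $\gamma$ tends to infinity, so both times lie in a fixed bounded interval. The uniform continuity of $\gamma$ on that interval proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-flow}]
If $\kappa\leq4$ or $\kappa\geq8$, the extension in Proposition \ref{prop-extend} is a continuous modification of $H$, by \eqref{identify}.

Let $4<\kappa<8$, take $T=1$, and suppose that $\tilde H$ is a continuous modification. By \eqref{identify} and continuity in $x$, almost surely $f_v(x)=\tilde H(1-v,1,x)$ for all rational $v\in[0,1]$ and all $x\in\R$. So these boundary values are equicontinuous at $x=0$. By \eqref{bounded}, the functions $f_v(z)-z$ are uniformly bounded, and each is the Poisson integral of its boundary values. Therefore
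\begin{equation}\label{tip}
\sup_{v\in[0,1]\cap\mathbb Q}|f_v(z)-f_v(0)|\to0\qquad\text{as }z\to0\text{ in }\HH.
\end{equation}
By (S2) and scaling, there is a point $z\in\HH$ such that, with positive probability, $\zeta_z<1$ and $z\notin\gamma[0,\infty)$. On this event, take rationals $v_n\uparrow\zeta_z$ and put $z_n=g_{v_n}(z)-W_{v_n}$. Then $z_n\to0$ and $f_{v_n}(z_n)=z$. By \eqref{tip}, $z=\lim_nf_{v_n}(0)=\gamma_{\zeta_z}$, a contradiction.
\end{proof}

\end{document}
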